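\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\setenumerate[1]{label={(\roman*)}}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TS}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Type Sets of Inner Composition Operators on $\ell^p_A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the sets that occur as the set of exponents $(1/p,1/q)$ for which an inner function induces a bounded composition operator from $\ell^p_A$ to $\ell^q_A$. In the range $p,q>2$, which earlier work left open, the only restrictions are that the set be convex, monotone and $F_\sigma$, and each such set is attained both by a Blaschke product and by a singular inner function. The proof uses the fact that for $q>2$ every non-extreme symbol can be replaced by an inner one modulo the compact operators.
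\end{abstract}

\maketitle

\section{Introduction}

For $1\le p\le\infty$, let $\ell^p_A$ be the space of analytic functions on the unit disk $\D$ whose Taylor coefficients lie in $\ell^p$. By Littlewood's theorem \cite{CM}, every analytic self-map $\p$ of $\D$ induces a bounded composition operator $C_\p f=f\circ\p$ on $\ell^2_A=H^2$, and hence from $\ell^p_A$ to $\ell^q_A$ whenever $p\le 2\le q$. For other exponents boundedness can fail, even for automorphisms \cite{LLQR}. Symbols analytic on the closed disk were treated by Newman \cite{Newman} for $p=q=1$, by Blyudze-Shimorin \cite{BS} for $p=1$, and by Charpentier-Zarouf \cite{CZ} for all $p$ and $q$. For such a symbol the \emph{type set}, that is, the set of points $(1/p,1/q)$ at which $C_\p$ is bounded, is a closed polygon, and boundedness on $\ell^p_A$ for one $p\ne2$ implies boundedness for all $p$.

Inner symbols with no boundary regularity were taken up by Bahajji-El Idrissi, El Azhar and Omari \cite{BEO}. For an inner function other than a monomial, they prove that boundedness fails when $q<2$, and that it also fails when $p>2$ if the angular derivative is finite on a set of positive measure. They construct two Blaschke products with no finite angular derivative, one giving a bounded operator on $\ell^p_A$ for every $p>2$ and the other for no $p>2$. This leaves the range $p,q>2$ open. We know of no earlier symbol, inner or not, whose boundedness on $\ell^p_A$ depends on the choice of $p>2$.

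Our main result (Theorem \ref{main} below) lists all the possibilities. A set is the type set of an inner function other than a monomial exactly when it is a convex $F_\sigma$ set, stable under decreasing $p$ and increasing $q$, whose part outside the range $p,q>2$ is the square $p\le2\le q$. Each such set is attained by a Blaschke product and by a singular inner function. In particular, every interval $[2,p_0]$ or $[2,p_0)$ is the set of $p$ for which some inner function gives a bounded operator on $\ell^p_A$. We do not give a test that applies to an individual inner function. Theorem \ref{model} shows that such a test would be hard to find: when $q>2$, every symbol that is not an extreme point of the unit ball of $H^\infty$ agrees with an inner symbol modulo the compact operators.

The proof has three parts, which occupy Sections 3--5. In Section 3 we raise the modulus of a symbol to $1$ by corrections whose Taylor coefficients are very small. The iteration follows Aleksandrov's construction of inner functions \cite{Alek}; factors with small coefficients also drive the first example of \cite{BEO}. In Section 4 we describe a convex $F_\sigma$ set by a sequence of half-planes. In Section 5 we perturb an inner function so that its operator acquires a block which is small on a given half-plane of exponents and large beyond it. Section 6 combines these parts.

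\section{Preliminaries}

\subsection{Coefficient Norms}

A \emph{self-map} is an analytic map of $\D$ into $\D$, and self-maps carry the topology of locally uniform convergence. Inner functions are taken to be non-constant, and a \emph{monomial} is a function $cz^k$ with $|c|=1$ and $k\ge1$. We write $m$ for normalized arc length on the unit circle $\T$.

If $f$ is analytic in $\D$ or belongs to $L^2(\T)$, then $\|f\|_p$ denotes the $\ell^p$ norm of its sequence $\widehat f$ of Taylor or Fourier coefficients. Thus $\|f\|_\infty=\sup_k|\widehat f(k)|$. The essential supremum of $|f|$ on $\T$ is written $\|f\|_\T$. For $q\ge2$ we have
\begin{equation}\label{holder}
\|f\|_q\le\|f\|_2^{2/q}\|f\|_\infty^{1-2/q}\le\|f\|_2\le\|f\|_\T .
\end{equation}

Throughout the paper, $s=1/p$ and $t=1/q$. For a linear map $A$ defined on polynomials, $\|A\|_{p,q}$ is the supremum of $\|Af\|_q$ over the polynomials with $\|f\|_p\le1$. Approximating by Taylor polynomials and using Fatou's lemma, we see that $\|C_\p\|_{p,q}$ is the norm of $C_\p\colon\ell^p_A\to\ell^q_A$, also when $p=\infty$.

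\begin{lem}\label{lsc}
The function $(\p,s,t)\mapsto\|C_\p\|_{p,q}\in[0,\infty]$ is lower semicontinuous. Hence, if $F\subset[0,1]^2$ is compact and $M>0$, the self-maps with $\|C_\p\|_{p,q}>M$ for all $(s,t)\in F$ form an open set.
\end{lem}
\begin{proof}
The norm $\|C_\p\|_{p,q}$ is the supremum of the norms of the finite sections of the matrix $(\widehat{\p^n}(k))_{k,n\ge0}$, and each of these is continuous in $(\p,s,t)$. The second assertion follows by compactness.
\end{proof}

To compare two self-maps we use
\[ d_q(\p,\psi)=\sum_{n\ge1}\|\p^n-\psi^n\|_q\in[0,\infty]. \]
This quantity satisfies the triangle inequality, is non-increasing in $q$, and is lower semicontinuous in $\p$. For every $p$,
\begin{equation}\label{nuclear}
\|C_\p-C_\psi\|_{p,q}\le d_q(\p,\psi),
\end{equation}
and if the right side is finite then $C_\p-C_\psi$ is a norm limit of finite rank operators. Note also that if $\|\p\|_\T<1$ then $\sum_n\|\p^n\|_2<\infty$, so that $\|C_\p\|_{p,q}<\infty$ for all $p$ and all $q\ge2$.

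\subsection{The Type Set of a Symbol}

\begin{definition}
The \emph{type set} of a self-map $\p$ is
\[ \TS(\p)=\{(s,t)\in[0,1]^2\colon \|C_\p\|_{p,q}<\infty\}. \]
A set $T\subset[0,1]^2$ is \emph{monotone} if $(s',t')\in T$ whenever $(s,t)\in T$, $s\le s'\le1$ and $0\le t'\le t$. Put $Q=[\half,1]\times[0,\half]$. We call $T$ \emph{admissible} if it is a convex, monotone $F_\sigma$ set with
\[ Q\subset T\subset Q\cup[0,\half)^2 . \]
\end{definition}

The type set of a monomial is clearly $\{t\le s\}$. In the next proposition, the exclusion of $q<2$ is \cite[Theorem~1.1(a)]{BEO}; we include a version of that proof for completeness.

\begin{prop}\label{necessary}
The type set of any self-map is a convex, monotone $F_\sigma$ set containing $Q$. The type set of an inner function which is not a monomial is admissible.
\end{prop}
\begin{proof}
Convexity follows from the Riesz-Thorin theorem applied to finite sections, and monotonicity from the inclusions between the $\ell^p$ spaces. The sets $\{\|C_\p\|_{p,q}\le M\}$ are closed by Lemma \ref{lsc}, and $Q\subset\TS(\p)$ by Littlewood's theorem.

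Let $\Theta$ be inner and not a monomial. The distribution of $\Theta$ on $\T$ is the Poisson measure of the point $\Theta(0)$, so $C_\Theta$ is bounded below on $H^2$. This excludes the points with $t=\half$ and $s<\half$.

Suppose that $\TS(\Theta)$ contains a point with $q<2$. Then $\|\Theta^n\|_q$ is bounded, and since $1=\|\Theta^n\|_2^2\le\|\Theta^n\|_\infty^{2-q}\|\Theta^n\|_q^q$, there is $c>0$ with $\|\Theta^n\|_\infty\ge c$ for all $n$. For $w\in\T$ put
\[ \Phi_n(w)=\int_\T\bigl(\Theta(w\zeta)\overline{\Theta(\zeta)}\bigr)^n\,dm(\zeta)=\sum_k|\widehat{\Theta^n}(k)|^2w^k , \]
so that $\int|\Phi_n|^2dm\ge c^4$. For fixed $w$, the numbers $\Phi_n(w)$ are the moments of the distribution of $\Theta(w\zeta)\overline{\Theta(\zeta)}$. If this distribution has an atom at $\alpha$, then $\Theta(wz)=\alpha\Theta(z)$ on a set of positive measure, hence identically. As $\Theta$ has at least two non-zero coefficients, this happens for only finitely many $w$. For all other $w$, the Ces\`aro means of $|\Phi_n(w)|^2$ tend to $0$ by Wiener's lemma. Dominated convergence now contradicts $\int|\Phi_n|^2dm\ge c^4$.
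\end{proof}

\subsection{Functions with Small Coefficients}

Fix the Blaschke product
\[ \omega(z)=z\,\frac{2z-1}{2-z}. \]
The decay of the coefficients of its powers is well known, and sharp rates can be found in \cite{SZ}.

\begin{lem}\label{thin}
If $h\in L^2(\T)$ and $q>2$, then $\|h\omega^M\|_q\to0$ as $M\to\infty$.
\end{lem}
\begin{proof}
Write $\omega(e^{i\theta})=e^{i\vartheta(\theta)}$. Then $\vartheta'(\theta)=1+3/(5-4\cos\theta)$, so $\vartheta''$ vanishes only at $0$ and $\pi$. Off any fixed neighborhood of these two points, van der Corput's lemma \cite[Ch.~V, \S4]{Zyg} bounds the integral of $e^{i(M\vartheta(\theta)-k\theta)}$ by $O(M^{-1/2})$, uniformly in $k$. Hence $\|\omega^M\|_\infty\to0$, and $\|\omega^M\|_q\to0$ by \eqref{holder}. This proves the lemma for trigonometric polynomials $h$. The general case follows by density, because $\|h\omega^M\|_q\le\|h\|_2$.
\end{proof}

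We also need bounded polynomials whose first few powers have small coefficients. These come from a random choice of the kind introduced by Salem-Zygmund \cite{SalZyg}.

\begin{lem}\label{flat}
Let $\tau>0$ and let $J$ be a positive integer. For all large $N$ there are $\xi_1,\dots,\xi_N\in\T$ such that $P(z)=N^{-1/2-\tau}\sum_{n=1}^N\xi_nz^n$ satisfies
\[ \|P\|_\T\le1\qquad\text{and}\qquad \|P^j\|_\infty\le N^{-1/2}\quad(1\le j\le J). \]
\end{lem}
\begin{proof}
Let the $\xi_n$ be independent and uniformly distributed, put $G=\sum\xi_nz^n$, and fix an integer $r>1/\tau$. The coefficient $X=\widehat{G^j}(k)$ is a sum of at most $N^{j-1}$ products $\xi_{n_1}\cdots\xi_{n_j}$. In the expansion of $X^r\overline{X^r}$, a term has non-zero mean only if its $rj$ conjugated indices are a rearrangement of the other $rj$ indices. Thus $\mathbb E|X|^{2r}\le(rj)!\,N^{(j-1)r}$, and $|X|>N^{(j-1)/2+\tau}$ with probability at most $(rj)!\,N^{-2}$. There are at most $J^2N$ pairs $(j,k)$ to consider.

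In the same way $\mathbb E\|G^r\|_2^2\le r!\,N^r$. Since $\|G\|_\T^{2r}\le rN\|G^r\|_2^2$, we have $\|G\|_\T>N^{1/2+\tau}$ with probability at most $r\cdot r!/N$. For large $N$ some choice avoids all these events, and it has the required properties.
\end{proof}

\section{Inner Symbols Modulo the Compact Operators}

We call a self-map $\p$ \emph{non-extreme} if $\log(1-|\p|)$ is integrable on $\T$. This holds when $\|\p\|_\T<1$, and also when $\p$ is analytic on the closed disk and is not a finite Blaschke product. We first describe one correction step.

\begin{lem}\label{step}
Let $\p$ be non-extreme and put $\delta=1-|\p|$ on $\T$. There are non-extreme self-maps $\psi_M=\p e^{g_M}$, $M\ge1$, with $g_M\in H^\infty$ and $g_M(0)=0$, such that the following hold.
\begin{enumerate}
\item $|\psi_M-\p|\le\delta$ a.e.\ on $\T$, and $\|\psi_M-\p\|_2\ge\frac16\|\p\delta\|_2$.
\item $\psi_M-\p\to0$ weakly in $H^2$.
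\item $d_2(\psi_M,\p)<\infty$, and $d_q(\psi_M,\p)\to0$ for every $q>2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a$ be an outer function with $|a|=\half\min(\delta,A\delta^3)$ on $\T$. Since $\delta>0$ a.e., we can take the constant $A$ so large that $\|\p a\|_2\ge\frac13\|\p\delta\|_2$. Put $g_M=a\omega^M$. On $\T$ we have
\[ |\psi_M|\le(1-\delta)e^{\delta/2}\le e^{-\delta/2}\le1-\delta/4, \]
so $\psi_M$ is a non-extreme self-map. Assertion (i) follows from the inequalities $\half|w|\le|e^w-1|\le2|w|$ for $|w|\le\half$. Assertion (ii) holds because $\psi_M-\p$ is bounded by $1$ and divisible by $z^M$.

For (iii), we have on $\T$
\[ |\psi_M^n-\p^n|\le e^{-n\delta}\,n|a|\,e^{n|a|}\le\half An\delta^3e^{-n\delta/2}\le6An^{-2}. \]
Thus $\|\psi_M^n-\p^n\|_2\le 6An^{-2}$ for all $M$. For fixed $n$ and $q>2$,
\[ \|\psi_M^n-\p^n\|_q\le\sum_{i\ge1}\frac{n^i}{i!}\,\|\p^na^i\omega^{Mi}\|_q , \]
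and this tends to $0$ as $M\to\infty$ by Lemma \ref{thin} and dominated convergence. A second application of dominated convergence, now in $n$, completes the proof.
\end{proof}

\begin{thm}\label{model}
Let $\p\not\equiv0$ be a non-extreme self-map, and let $q_0>2$ and $\e>0$. There is an inner function $\Theta$ with the same zeros as $\p$ such that $\Theta(0)=\p(0)$,
\[ d_{q_0}(\Theta,\p)<\e,\qquad\text{and}\qquad d_q(\Theta,\p)<\infty\quad\text{for every }q>2. \]
In particular, $C_\Theta-C_\p$ is compact from $\ell^p_A$ to $\ell^q_A$ for all $p$ and all $q>2$.
\end{thm}
\begin{proof}
Let $q_0\ge q_1\ge\cdots$ be numbers greater than $2$ which tend to $2$, and put $\p_0=\p$. Given $\p_0,\dots,\p_j$, apply Lemma \ref{step} to $\p_j$ and let $\p_{j+1}=\psi_M$. Writing $\Delta_j=\p_{j+1}-\p_j$, we take $M$ so large that
\[ d_{q_j}(\p_{j+1},\p_j)\le2^{-j-2}\e\qquad\text{and}\qquad|\langle\Delta_j,\p_i\rangle|\le2^{-j}\quad(0\le i\le j). \]
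Then $\sum\|\Delta_j\|_{q_0}<\infty$. Hence $\p_j$ converges locally uniformly, and weakly in $H^2$, to a self-map $\Theta$ with $\Theta(0)=\p(0)$. By lower semicontinuity,
\[ d_q(\Theta,\p)\le\sum_{j\ge0}d_q(\p_{j+1},\p_j). \]
This sum is less than $\e$ for $q=q_0$. It is finite for every $q>2$, since each term is finite and $q\ge q_j$ for large $j$. The functions $\p_j/\p$ have no zeros and equal $1$ at the origin. By the maximum principle they converge locally uniformly in $\D$, so by Hurwitz's theorem $\Theta$ has the same zeros as $\p$.

It remains to show that $\Theta$ is inner. We have $|\langle\Theta-\p_i,\p_i\rangle|\le\sum_{j\ge i}2^{-j}\to0$, and $\langle\Theta-\p_i,\Theta\rangle\to0$ by weak convergence. Therefore $\|\Theta-\p_i\|_2\to0$. In particular $\|\Delta_j\|_2\to0$, and Lemma \ref{step}(i) gives
\[ \bigl\|\,\Theta\,(1-|\Theta|)\bigr\|_2=\lim_{j\to\infty}\bigl\|\,\p_j(1-|\p_j|)\bigr\|_2=0 . \]
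Since $\Theta\not\equiv0$, its boundary values are non-zero a.e., and so $|\Theta|=1$ a.e.
\end{proof}

\section{Cutting Out a Convex Set}

\begin{definition}
A \emph{cut} is a function on the plane of the form
\[ \lambda(s,t)=(\half-s)-\beta(\half-t)-\gamma,\qquad\beta,\gamma>0 . \]
\end{definition}

Let $\CC$ denote the cone $\{(x,-y)\colon x,y\ge0\}$.

\begin{lem}\label{separate}
Let $A$ and $G$ be compact convex subsets of the plane, with $(\half,\half)\in A$ and $G$ non-empty and disjoint from $A+\CC$. Then some cut is negative on $A$ and positive on $G$.
\end{lem}
\begin{proof}
There is an affine function $\alpha(\half-s)-\beta(\half-t)-\gamma$ which is negative on the closed convex set $A+\CC$ and positive on $G$. Necessarily $\alpha,\beta\ge0$ and $\gamma>0$. A small increase in $\alpha$ and $\beta$ preserves the signs on the compact sets $A$ and $G$, and we can then divide by $\alpha$.
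\end{proof}

\begin{prop}\label{cuts}
Let $T$ be admissible. There are cuts $\lambda_j$ and compact sets $F_j\subset\{\lambda_j>0\}$, $j\ge1$, with the following properties.
\begin{enumerate}
\item At each point of $T$ we have $\lambda_j\le0$ for all but finitely many $j$.
\item Each point of $[0,1]^2\setminus T$ lies in $F_j$ for infinitely many $j$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $T$ is a convex $F_\sigma$ set, it is the union of compact convex sets $A_1\subset A_2\subset\cdots$ containing $(\half,\half)$. The convex set $T^+=T+\CC$ meets $[0,1]^2$ exactly in $T$, by monotonicity. Its closure is $W=\overline T+\CC$, and it contains the interior of $W$. Let $E$ be the set of extreme points of $W$. It is contained in $\overline T$, and it is compact, because the extreme points of a closed convex set in the plane form a closed set. We construct two countable families of pairs $(\lambda,F)$.

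The first family handles the points outside $T^+\cup E$. Such a point lies either outside $W$ or on one of the countably many maximal segments or rays $\sigma$ in the boundary of $W$. The complement of $W$ is a countable union of closed disks, and each $\sigma\setminus T^+$ is a union of at most two intervals. So these points are covered by countably many non-empty compact convex sets disjoint from $T^+$. List the sets as $G_1,G_2,\dots$, repeating each infinitely often. By Lemma \ref{separate} there is a cut which is negative on $A_k$ and positive on $G_k$, and we pair it with $F=G_k$. This family satisfies (i), and it satisfies (ii) for the points outside $E$.

The second family handles $E\setminus T$. For $k\ge1$ and $i\ge0$ consider the compact set
\[ E_{k,i}=\{z\in E\colon 2^{-i}\le\dist(z,A_k)\le2^{1-i}\}. \]
Given $z\in E_{k,i}$, let $A$ be the convex hull of $\{w\in\overline T\colon|w-z|\ge2^{-i-1}\}$. It is compact and contains $(\half,\half)$, and $z\notin A+\CC$ because $z$ is an extreme point of $W$. By Lemma \ref{separate} there is a cut which is negative on $A$ and positive on a closed disk $F$ centered at $z$. For each $(k,i)$ we keep finitely many of these pairs, whose disks cover $E_{k,i}$.

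A point of $E\setminus T$ lies in some $E_{k,i}$ for every $k$, which gives (ii). If $w\in T$ and a cut kept for $(k,i)$ is positive at $w$, then
\[ 2^{-i-1}<\dist(w,A_k)<2^{2-i}. \]
This forces $w\notin A_k$, which holds for finitely many $k$, and for each such $k$ it allows finitely many $i$. So the second family also satisfies (i). Enumerating the two families together completes the proof.
\end{proof}

\section{Perturbing an Inner Function}

An $N$-column, $K$-row matrix of rank one with entries of modulus $\eta(NK)^{-1/2}$ has norm $\eta N^{1/2-s}K^{t-1/2}$ from $\ell^p$ to $\ell^q$. If $K=N^\beta$ and $\eta=N^{-\gamma}$, this norm is $N^{\lambda(s,t)}$. We now insert a block of this kind into the matrix of an inner composition operator. For $q_0>2$ put
\[ \RR(q_0)=[0,\half]\times[0,1/q_0]. \]

\begin{prop}\label{insert}
Let $q_0>2$, and let $B$ be an inner function with $|B(0)|\le\frac1{50}$ and $\sum_{n\ge1}\|B^n\|_{q_0}<\infty$. Let $\lambda$ be a cut, let $F\subset\RR(q_0)\cap\{\lambda>0\}$ be compact, and let $\e>0$. There is a polynomial $g$ such that $\psi=Be^g$ has the following properties.
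\begin{enumerate}
\item $\|\psi\|_\T<1$ and $\|\psi-B\|_\T<\e$.
\item $\|C_\psi-C_B\|_{p,q}<\e$ for all $(s,t)\in\RR(q_0)$ with $\lambda(s,t)\le0$.
\item $\|C_\psi\|_{p,q}>1/\e$ for all $(s,t)\in F$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\kappa>0$ with $\lambda\ge3\kappa$ on $F$, and replace $\lambda$ by the cut $\lambda-\kappa$. After this change $\gamma>\kappa$ and $\lambda\ge2\kappa$ on $F$, and we must prove (ii) at the points where $\lambda\le-\kappa$. Fix $0<\tau\le\half$ with $(1+\beta)\tau\le\kappa/2$, and an integer $J$ with $(J-1)\gamma\ge\beta$. On $\T$ we have $B^{-i}=\overline{B^i}$, so
\[ S=\sum_{i\in\Z}\|B^i\|_{q_0}<\infty . \]

\emph{The perturbation.} Let $N$ be large, and put $K=\lceil N^\beta\rceil$ and $\eta=N^{-\gamma}\le\half$. Let $P$ and $R$ be the polynomials of degrees $N$ and $K$ given by Lemma \ref{flat}, and let $\xi_1,\dots,\xi_N$ be the unimodular numbers that define $P$. The function $v=P(\overline B)$ satisfies $|v|\le1$ on $\T$. For a positive integer $L$, let $v_L$ be its Fej\'er mean with spectrum in $(-L,L)$. Since $R(0)=0$, the function $u=R(z^L)v_L$ is an analytic polynomial, and $|u|\le1$ on $\T$. Define
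\[ \psi=B\exp\Bigl(\frac{\eta u-1}{N}\Bigr). \]
Then $\|\psi\|_\T\le e^{-1/(2N)}$ and $\|\psi-B\|_\T\le2/N$, which gives (i) for large $N$.

Put $\pi_j(n)=e^{-n/N}(n/N)^j/j!$, so that $0\le\pi_j(n)\le1$. Expanding the exponential,
\[ \psi^n=e^{-n/N}B^n+\sum_{j\ge1}\pi_j(n)\,\eta^j\,R(z^L)^j\,B^nv_L^j . \]
Let $\Pi_L$ be the orthogonal projection onto the frequencies in $(-L/2,L/2)$, and let $e_n$ be the error made in this formula when $B^nv_L^j$ is replaced by $\Pi_L(B^nv^j)$. Then
\[ \sum_n\|e_n\|_2\le\sum_{n,j}\pi_j(n)\,\eta^j\,\|B^nv_L^j-\Pi_L(B^nv^j)\|_2 . \]
Each norm on the right is at most $2$ and tends to $0$ as $L\to\infty$, while $\sum_{n,j}\pi_j(n)\eta^j=\sum_ne^{-(1-\eta)n/N}<\infty$. We can therefore fix $L$, depending on $N$, so that $\sum_n\|e_n\|_2\le1/N$.

Now let $(s,t)\in\RR(q_0)$, and let $f=\sum f_nz^n$ be a polynomial with $\|f\|_p\le1$. Then
\begin{equation}\label{expansion}
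f\circ\psi-f\circ B=U+\sum_{j\ge1}V_j,\qquad V_j=\eta^jR(z^L)^j\,\Pi_LH_j ,
\end{equation}
where $U=\sum_nf_n\bigl(e_n+(e^{-n/N}-1)B^n\bigr)$ and $H_j=\sum_nf_n\pi_j(n)B^nv^j$. Since $|f_n|\le1$,
\[ \|U\|_q\le\theta_N:=\frac1N+\sum_{n\ge1}(1-e^{-n/N})\|B^n\|_{q_0}, \]
and $\theta_N\to0$ as $N\to\infty$. The translates of the spectrum of $\Pi_LH_j$ by multiples of $L$ are disjoint, so
\begin{equation}\label{tensor}
\|V_j\|_q=\eta^j\,\|R^j\|_q\,\|\Pi_LH_j\|_q .
\end{equation}

\emph{The upper bound.} We have $v^j=\sum_k\widehat{P^j}(k)B^{-k}$, and therefore
\[ H_j=\sum_{i\in\Z}y_{j,i}B^i,\qquad y_{j,i}=\sum_nf_n\,\pi_j(n)\,\widehat{P^j}(n-i). \]
The polynomial $P^j$ has at most $jN$ non-zero coefficients, and $\|P^j\|_2\le1$. If $p'\le2$ is the exponent conjugate to $p$, H\"older's inequality gives
\[ |y_{j,i}|\le\|P^j\|_{p'}\le(jN)^{1/2-s}. \]
Hence $\|\Pi_LH_j\|_q\le\|H_j\|_q\le SjN^{1/2-s}$.

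For $j\le J$, Lemma \ref{flat} and \eqref{holder} give $\|R^j\|_q\le K^{t-1/2}\le N^{\beta(t-1/2)}$. For $j>J$ we use $\|R^j\|_q\le1$ together with $\eta^{J-1}\le N^{-\beta}\le N^{\beta(t-1/2)}$. Write $\lambda$ for $\lambda(s,t)$, so that $N^\lambda=\eta N^{1/2-s}N^{\beta(t-1/2)}$. By \eqref{tensor},
\[ \|V_j\|_q\le Sj\,\eta^{j-1}N^\lambda\quad(j\le J),\qquad \|V_j\|_q\le Sj\,\eta^{j-J}N^\lambda\quad(j>J). \]
Thus, with a constant $C$ depending only on $S$ and $J$,
\begin{equation}\label{upper}
\|V_1\|_q\le SN^\lambda,\qquad\sum_{j\ge2}\|V_j\|_q\le CN^{\lambda-\gamma}.
\end{equation}
Where $\lambda\le-\kappa$, it follows from \eqref{expansion} that $\|C_\psi-C_B\|_{p,q}\le\theta_N+(S+C)N^{-\kappa}$. This proves (ii) for large $N$.

\emph{The lower bound.} Take $f=N^{-s}\sum_{n=1}^N\overline{\xi_n}z^n$, so that $\|f\|_p=1$, and put $Y=N^{1/2-s-\tau}$. Then $|y_{1,i}|\le Y$ for all $i$. Since $\pi_1(n)\ge n/(eN)$ for $n\le N$,
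\[ y_{1,0}=\frac YN\sum_{n=1}^N\pi_1(n)\ge\frac Y{2e}\ge\frac Y6 . \]
The mean of $B^i$ over $\T$ has modulus $|B(0)|^{|i|}\le50^{-|i|}$. Hence
\[ \|\Pi_LH_1\|_q\ge|\widehat{H_1}(0)|\ge\Bigl(\frac16-\frac2{49}\Bigr)Y\ge\frac Y8 . \]
Also $\|R\|_q=K^{t-1/2-\tau}\ge\half N^{\beta(t-1/2-\tau)}$, because $K\le2N^\beta$. By \eqref{tensor},
\[ \|V_1\|_q\ge\tfrac1{16}N^{\lambda-(1+\beta)\tau}\ge\tfrac1{16}N^{\lambda-\kappa/2}. \]
Finally $\|f\circ B\|_q\le S$, so \eqref{expansion} and \eqref{upper} yield
\[ \|C_\psi\|_{p,q}\ge N^\lambda\bigl(\tfrac1{16}N^{-\kappa/2}-CN^{-\gamma}\bigr)-S-\theta_N . \]
Since $\gamma>\kappa$, and $\lambda\ge2\kappa$ on $F$, the right side tends to infinity with $N$, uniformly on $F$. This proves (iii).
\end{proof}

\section{Type Sets of Inner Functions}

\subsection{The Classification}

For a self-map $\p\not\equiv0$ put
\[ I(\p)=\sup_{0<r<1}\int_\T\log|\p(r\zeta)|\,dm(\zeta). \]
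The integrals increase with $r$, so we may restrict to radii on which $\p$ has no zeros, and it follows that $I$ is lower semicontinuous. If the inner factor of $\p$ is a Blaschke product or a constant, then $I(\p)=\int_\T\log|\p|\,dm$; and $I(\p)=0$ exactly when $\p$ is a Blaschke product \cite[Ch.~II]{Garnett}. We also use Rudin's extension of Frostman's theorem \cite{Rudin}: if $\psi\in H^\infty$, then $\psi+c$ has no singular inner factor for all $c$ outside a set of logarithmic capacity zero.

\begin{thm}\label{main}
For a set $T\subset[0,1]^2$, the following are equivalent.
\begin{enumerate}
\item $T$ is the type set of an inner function which is not a monomial.
\item $T$ is admissible.
\item $T$ is the type set of a Blaschke product which is not a monomial.
\item $T$ is the type set of a singular inner function.
\end{enumerate}
\end{thm}
\begin{proof}
Each of (iii) and (iv) implies (i), and (i) implies (ii) by Proposition \ref{necessary}. Let $T$ be admissible. We prove (iii) and (iv) together, and refer to them as the Blaschke case and the singular case. Take $\lambda_j$ and $F_j$ from Proposition \ref{cuts}, and put $q_j=2+1/j$ and $\RR_j=\RR(q_j)$.

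Starting from $\p_1\equiv\frac1{100}$ and $\e_1=\frac1{400}$, we construct self-maps $\p_j$ with $\|\p_j\|_\T<1$, zero-free in the singular case, and numbers $0<\e_{j+1}\le\e_j/2$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\|\p_{j+1}-\p_j\|_\infty\le\e_j$;
\item $\|C_{\p_{j+1}}-C_{\p_j}\|_{p,q}\le\e_j$ at all points of $\RR_j\cap\{\lambda_j\le0\}$;
\item every self-map $\p$ with $\|\p-\p_{j+1}\|_\infty\le2\e_{j+1}$ satisfies
\[ \|C_\p\|_{p,q}>j\ \text{ on }F_j\cap\RR_j,\qquad \|\p\|_2>1-1/j, \]
and, in the Blaschke case, $I(\p)>-1/j$.
\end{enumerate}

Suppose that $\p_j$ and $\e_j$ have been chosen, and put $\e=\min\bigl(\e_j/3,\,1/(5j)\bigr)$. By (a) for the earlier indices,
\begin{equation}\label{origin}
\tfrac1{200}\le|\p_j(0)|\le\tfrac3{200}.
\end{equation}
Theorem \ref{model} provides an inner function $B$ with the same zeros as $\p_j$, with $B(0)=\p_j(0)$, and with $d_{q_j}(B,\p_j)<\e$. Since $\sum_n\|\p_j^n\|_2<\infty$, we have $\sum_n\|B^n\|_{q_j}<\infty$. So Proposition \ref{insert} applies to $q_j$, $B$, $\lambda_j$, $F_j\cap\RR_j$ and $\e$, and yields a map $\psi=Be^g$.

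In the singular case let $\p_{j+1}=\psi$, which is zero-free. In the Blaschke case let $\p_{j+1}=\psi+c$, where $c$ is chosen by Rudin's theorem so that there is no singular inner factor, and so small that $\|\psi+c\|_\T<1$ and $d_2(\psi+c,\psi)<\e$. The last two conditions can be met because $\|\psi\|_\T<1$.

The passage from $\p_j$ to $\p_{j+1}$ thus consists of at most three steps. Each contributes at most $\e$ to the left sides of (a) and (b), by \eqref{nuclear} and Proposition \ref{insert}, so (a) and (b) hold. Moreover $\|C_{\p_{j+1}}\|_{p,q}>1/\e-\e>j$ on $F_j\cap\RR_j$, and $|\p_{j+1}|\ge1-2/(5j)$ a.e.\ on $\T$. Hence $\p_{j+1}$ itself satisfies the strict inequalities in (c). These inequalities define an open set of self-maps, by Lemma \ref{lsc} and the lower semicontinuity of $\|\cdot\|_2$ and $I$. Since convergence in $\|\cdot\|_\infty$ implies locally uniform convergence, (c) holds when $\e_{j+1}$ is small enough. This completes the induction.

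By (a) and \eqref{origin}, $\p_j$ converges to a self-map $\Theta$ with $\Theta(0)\ne0$, and $\|\Theta-\p_{j+1}\|_\infty\le2\e_{j+1}$ for all $j$. By (c), $\|\Theta\|_2=1$, so $\Theta$ is inner, and it is not a monomial. In the Blaschke case $I(\Theta)=0$, so $\Theta$ is a Blaschke product. In the singular case $\Theta$ has no zeros, by Hurwitz's theorem.

Both $T$ and $\TS(\Theta)$ are admissible, so they agree outside $[0,\half)^2$. Let $(s,t)\in[0,\half)^2$, and note that this point lies in $\RR_j$ for all large $j$. If $(s,t)\in T$, then by Proposition \ref{cuts}(i) the estimate in (b) holds at $(s,t)$ for all $j\ge j_0$, say. Lemma \ref{lsc} then gives
\[ \|C_\Theta\|_{p,q}\le\|C_{\p_{j_0}}\|_{p,q}+\sum_{j\ge j_0}\e_j<\infty . \]
If $(s,t)\notin T$, then by Proposition \ref{cuts}(ii) and (c) we have $\|C_\Theta\|_{p,q}>j$ for infinitely many $j$. Therefore $\TS(\Theta)=T$.
\end{proof}

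\begin{cor}\label{diagonal}
As $\Theta$ ranges over the inner functions other than monomials, the sets $\{p\colon C_\Theta\text{ is bounded on }\ell^p_A\}$ are exactly the intervals $[2,p_0]$ with $2\le p_0\le\infty$ and $[2,p_0)$ with $2<p_0\le\infty$. Each of them occurs for a Blaschke product and for a singular inner function.
\end{cor}
\begin{proof}
An admissible set meets the diagonal in an interval of this kind. Conversely, the union of $Q$ with $[1/p_0,\half)\times[0,\half)$, or with $(1/p_0,\half)\times[0,\half)$, is admissible.
\end{proof}

In the range $q>2$, the theorem also describes the type sets of arbitrary symbols.

\begin{cor}
For every self-map $\p$ there is a Blaschke product $\Theta$ such that, for all $p$ and all $q>2$, $C_\p$ is bounded from $\ell^p_A$ to $\ell^q_A$ if and only if $C_\Theta$ is.
\end{cor}
\begin{proof}
By Proposition \ref{necessary}, the set $\TS(\p)\cap\bigl(Q\cup[0,\half)^2\bigr)$ is admissible.
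\end{proof}

\subsection{Examples}

\begin{example}
In \cite{BEO} the case $2<q<p$ is left open for the Blaschke product $B_1(z)=z\prod_{k\ge1}b_k(z^{N_k})$, where $b_k$ is the Blaschke factor vanishing at $1-2^{-k}$ and $N_k=2^{2^{2^k}}$. The proof of \cite[Proposition~5.5]{BEO} establishes
\[ \|B_1^n\|_\infty\le\prod_{k>k_0}\|b_k^n\|_\infty+O(e^{-n}),\qquad \|b_k^n\|_\infty\le C(n2^{-k})^{-1/3}\quad(k\ge2), \]
with $k_0=O(\log\log\log n)$. For large $n$, at least $\frac13\log_2n$ of these factors have $2^k\le\sqrt n$ and so are at most $Cn^{-1/6}$, while the others are at most $1$. Thus $\|B_1^n\|_\infty$ decays faster than any power of $n$, and $\sum_n\|B_1^n\|_q<\infty$ for every $q>2$ by \eqref{holder}. Hence $C_{B_1}$ is bounded in the remaining case, and $\TS(B_1)$ is the largest admissible set.
\end{example}

\begin{example}
One point with a finite angular derivative does not prevent boundedness. Let $\p(z)=(1+z)/2$. The matrix of $C_\p$ is non-negative, with column sums $1$ and row sums $2$, so $C_\p$ is bounded on every $\ell^p_A$. Theorem \ref{model} gives a singular inner function $\Theta$ such that $C_\Theta$ is bounded on $\ell^p_A$ for all $p\ge2$.

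By Lemma \ref{step}(i) and induction, the maps $\p_j$ in the proof of that theorem satisfy
\[ |\p_j-\p|\le(2^j-1)(1-|\p|)\le2^j|1-z|^2\quad\text{on }\T . \]
As $1-z$ is outer, $(\p_j-\p)/(1-z)^2\in H^\infty$. So each $\p_j$ fixes $1$ and has angular derivative $\half$ there. Julia's inequality \cite{CM},
\[ \frac{|1-\p_j(z)|^2}{1-|\p_j(z)|^2}\le\frac12\,\frac{|1-z|^2}{1-|z|^2}, \]
passes to the limit, and shows that $\Theta$ has a finite angular derivative at $1$.
\end{example}

\begin{example}
Let $T$ consist of $Q$, the points of $[0,\half)^2$ with $\half-t>(\half-s)^2$, and those points of $[0,\half)^2$ on the parabola $\half-t=(\half-s)^2$ for which $s$ is rational. This set is obtained from a closed convex set by deleting extreme points, so it is convex, and it is clearly monotone and $F_\sigma$. Hence there is a Blaschke product $\Theta$ such that, for $2<p<\infty$ and
\[ \frac1q=\frac12-\Bigl(\frac12-\frac1p\Bigr)^2, \]
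the operator $C_\Theta$ is bounded from $\ell^p_A$ to $\ell^q_A$ if and only if $p$ is rational. No self-map has this property with ``irrational'' in place of ``rational'', since the irrational points of an interval do not form an $F_\sigma$ set.
\end{example}

\end{document}
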